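# String Diagram Rewriting in the Plane: Confluence without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper addresses confluence for string diagram rewriting in the plane, that is, in free monoidal categories and 2-categories, where wires may not cross. Lafont observed that a finite system of this kind can have infinitely many critical pairs. We show that the Knuth–Bendix theorem nevertheless holds: confluence of a finite terminating system is decidable, provided both properties are understood over every extension of the signature. There is no restriction on the generators or the rules. The procedure replaces contexts by holes with integer weights and rewrites symbolically in those integers. Finitely many critical pairs suffice when left-hand sides are connected, but in general no finite set generates all of them. The proviso is needed: over a fixed signature, confluence of terminating systems is undecidable, even for connected left-hand sides.

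## 1 Introduction

A theory presented by string diagrams is usually studied by orienting its equations into rewriting rules. If the resulting system is terminating and confluent, its normal forms decide equality. For terms, Knuth and Bendix [11] showed that confluence of a terminating system can itself be decided, by joining finitely many critical pairs. Bonchi, Gadducci, Kissinger, Sobociński and Zanasi [3] carried this over to *symmetric* monoidal categories, where a diagram is a hypergraph with an interface. Their test applies directly in the presence of Frobenius structure. Without that structure, it characterises local confluence once three formal generators are adjoined to the signature.

This paper concerns diagrams in the plane, with no symmetry. Rewriting systems for these are Burroni's 3-polygraphs [4], and it is here that the difficulty with critical pairs was first noticed. Two overlapping left-hand sides can trap an arbitrary diagram between them, so that a single rule has infinitely many critical pairs [12]. Hypergraphs do not help, since they forget which wires are adjacent. To our knowledge, no decision procedure for confluence has been available in this setting.

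The right statement is suggested by terms. Confluence of a term rewriting system survives the addition of new symbols, because a variable already stands for an arbitrary term. For diagrams this has to be required. We call a system *stably* confluent, or *stably* terminating, if it has that property over every extension of its signature. Our main result is the following.

> *Stable confluence is decidable for finite, stably terminating 3-polygraphs.*

Generators may lack inputs or outputs, and left-hand sides may be disconnected or contain bare wires and closed components. As in [3], one fixed finite extension of the signature detects every failure of local confluence. We also prove that the problem becomes undecidable if no extension is allowed.

| Terminating planar systems | Connected left-hand sides | Arbitrary left-hand sides |
|---|---|---|
| Confluence over the given signature | undecidable (Theorem 5.1) | undecidable (follows from [17]) |
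| Stable confluence | decidable (Corollary 4.1) | decidable (Theorem 4.1) |

The proof starts from the fact that a plane graph is a string diagram exactly when the boundary of each face turns by the right amount. Whether a rule applies is therefore a linear condition on turning numbers. A connected piece of context affects this condition through finitely many integers, so it can be contracted to a hole that remembers only those. This leaves finitely many *shapes* of critical pair.

A shape can still carry infinitely many weightings, and we show that this cannot be avoided. We therefore rewrite with the weights as unknowns. Each step imposes linear equations on them, and termination forces the resulting search tree to be finite.

**Synopsis.** Section 2 describes planar diagrams as weighted plane graphs. Section 3 proves a critical pair theorem for these graphs, and Section 4 turns it into a decision procedure. Section 5 proves undecidability over a fixed signature. Section 6 works through two examples, and Section 7 concludes.

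**Related work.** Guiraud and Malbos [9] classified the infinite families of critical branchings that Lafont had found. The closest work to ours is Mimram's [15, 16]. He introduced contexts with holes, embedded diagrams in a compact 2-category whose wires carry winding numbers, and gave a unification algorithm producing finitely many generating families of overlaps. Our holes and weights descend from his, and for connected rules our critical pairs are close to his. We add the equivalence with a confluence property, the decision procedure, and the treatment of arbitrary rules. For these, two matches can interfere without sharing a generator, and finite unification is impossible (Proposition 6.1).

Forest and Mimram [8] recover finiteness in a different setting, where interchange is no longer an equality. Barbier and Schelstraete [1] list the critical branchings of a particular family of linear monoidal categories, and Matsui et al. [14] enumerate critical pairs in the symmetric case.

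The division of our argument into extraction and embedding, and the use of formal generators, follow [3]. The turning condition comes from the theory of upward planar graphs [2]. We rely on the coherence theorem of Delpeuch and Vicary [7], which strengthens that of Joyal and Street [10]. Finally, Narendran and Otto [17] proved confluence undecidable for length-reducing rewriting in a trace monoid with one commuting pair of letters (see also [13]). That monoid can be drawn on two parallel wires, which gives the upper right entry of the table.

## 2 Background

**Notation.** We write $f;g$ for composition in diagrammatic order, $\otimes$ for the monoidal product, and $I$ for the empty word. Diagrams are drawn from top to bottom. We work with monoidal categories, and treat 2-categories in Remark 4.1.

### 2.1 Rewriting in a monoidal category

A *signature* $\Sigma$ has finitely many *colours* and finitely many *generators* $g\colon u\to v$, where $u$ and $v$ are possibly empty words of colours. A *diagram* is an arrow of the free strict monoidal category on $\Sigma$.

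**Definition 2.1.** A *rewriting system* $\mathcal R$ is a finite set of rules $\langle l,r\rangle$, each a pair of diagrams of the same type. We write $d\Rightarrow e$ when, for some rule,
$$d=a;(\mathrm{id}_u\otimes l\otimes \mathrm{id}_v);b\qquad\text{and}\qquad e=a;(\mathrm{id}_u\otimes r\otimes \mathrm{id}_v);b.$$

An *extension* of $\Sigma$ is a signature containing it, and $\mathcal R$ rewrites diagrams over any extension. It is *stably* terminating, confluent or locally confluent if it has that property over all of them. For instance, a system whose rules decrease the number of generators is stably terminating.

One extension plays a special role. The signature $\Sigma+\mathcal P$ has one new colour $z$, generators $i_c\colon c\to z$ and $o_c\colon z\to c$ for each colour $c$ of $\Sigma$, and six further generators
$$\mu\colon zz\to z,\quad \beta\colon z\to z,\quad \eta\colon I\to z,\quad \varepsilon\colon z\to I,\quad \mathsf{cup}\colon I\to zz,\quad \mathsf{cap}\colon zz\to I.$$

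### 2.2 Nets

A *plane graph* is a finite directed graph embedded in the oriented sphere. It may have loops, parallel edges and several components. The half-edges at a vertex divide a neighbourhood of it into *corners*, and an isolated vertex has one corner. A face with $b$ boundary components has Euler characteristic $\chi=2-b$. Euler's formula reads $V-E+\sum\chi=2$, where the sum is over the faces.

**Definition 2.2 (Net).** A *net* is a plane graph with coloured edges, labelled vertices, numbered half-edges at each vertex, a distinguished vertex called the *pole*, and an integer *weight* on each corner, subject to three conditions.

- **(N1)** At a non-isolated vertex, a weight is odd exactly when the half-edges bounding the corner both enter or both leave the vertex.
- **(N2)** The weights at a vertex of degree $k$ sum to $k-2$, or to $k+2$ at the pole.
- **(N3)** The weights in each face sum to $2\chi$.

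A weight counts the half-turns made at that corner by someone walking along the boundary of the face. An isomorphism of nets is an orientation-preserving homeomorphism of the sphere that preserves all the data. Up to isomorphism a net is a finite object: the cyclic orders at the vertices determine the boundary walks, and one records which walks bound the same face.

A generator is drawn with its inputs above and its outputs below, and always carries the following weights:

- $1$ between neighbouring inputs, or between neighbouring outputs;
- $0$ between an input and an output;
- $-1$ over a generator that has only outputs, or under one that has only inputs;
- $-2$ if it has neither.

A pole and a non-pole vertex are *complementary* if their half-edges correspond in opposite cyclic orders, with equal colours and opposite directions, and corresponding weights sum to $2$. They are also complementary if both are isolated. A pole is *standard* if it is complementary to a generator of some type, and numbered accordingly.

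**Definition 2.3 (Open and plain nets).** An *open net* is a net whose non-pole vertices are generators or *holes*. Holes are labelled by distinct positive integers. The weights at the holes and the pole are constrained only by (N1)–(N3). An open net is *plain* if it has no holes and its pole is standard.

**Lemma 2.1.** *A net has no directed cycle all of whose vertices are generators. This remains true if circular edges without vertices are allowed, and so excludes such edges.*

*Proof.* Take a simple such cycle, and let $D$ be its side without the pole. Let $D$ have $V$ vertices and $E$ non-circular edges in its interior. By (N3) and Euler's formula, the corners in $D$ weigh $2(1-V+E)$. A generator on the cycle with $j$ half-edges inside $D$ contributes $j$ to this total. So by (N2) the same corners weigh $2E-2V$, a contradiction. ∎

**Construction 2.1 (Substitution).** Let the pole of a net $F$ be complementary to a vertex $v$ of a net $N$. Remove a small disk around each of the two vertices and glue along the resulting circles, joining corresponding edges.

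The result is a net. Conditions (N1) and (N2) are untouched. Each new face is made of old faces glued along some number $a$ of arcs, one for each pair of corresponding corners. This lowers the total $\chi$ by $a$ and the total weight by $2a$. If $v$ is isolated, two faces are glued along a circle and the weights $-2$ and $2$ are removed, so neither total changes. Hence (N3) holds, and by Lemma 2.1 no circular edge is created.

**Construction 2.2 (Contraction).** Let $X$ be a non-empty connected subgraph of a net $N$, and let $U$ be a face of $X$, hence an open disk. Collapse the complement of $U$ to one vertex, which becomes the pole if the old pole was not in $U$. Give each corner of the new vertex the total weight of the corners it replaces.

The faces inside $U$ keep their topology and their weight, which gives (N3). The odd corners on a boundary walk are those where it switches between following and opposing the edges, which gives (N1). By (N3) and Euler's formula, (N2) at all other vertices implies (N2) at the new one.

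Contraction is undone by a substitution. Join the dangling edges of the collapsed part to a vertex complementary to the new one. Each face at that vertex is a disk of weight $2$, or an annulus of weight $0$ if there are no dangling edges. So we obtain a net, and gluing it to the contracted net gives back $N$.

### 2.3 From diagrams to nets

Draw a diagram $d$ in a rectangle and collapse the border to a point, the pole. This gives a plain net $|d|$. Here (N3) is the familiar fact that the convex extrema on the boundary of a plane region outnumber the reflex ones by $2\chi$.

We use the following theorem of Delpeuch and Vicary [7]: *two diagrams are equal if their pictures are related by a planar isotopy fixing the border, even one that rotates generators*. Equivalently, the functor from the free monoidal category to the free pivotal category is faithful. The second half of the next proof adapts the argument of Bertolazzi et al. [2].

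**Theorem 2.1.** *The map $d\mapsto|d|$ is a bijection from diagrams to isomorphism classes of plain nets.*

*Proof.* An isomorphism $|d|\cong|e|$ gives a homeomorphism of the rectangle that fixes the border and carries one picture to the other. It is isotopic to the identity, so $d=e$ by the theorem just quoted.

For surjectivity, let $N$ be a plain net. We may add edges of an auxiliary colour, enlarging the types of the generators and of the boundary, since erasing that colour from a diagram for the larger net gives a diagram for $N$. First add a wire down each side. Outside the two outermost faces, every corner of the pole now has weight $1$.

Call an odd corner *upper* if its edges leave the vertex, and *lower* otherwise. The two kinds alternate along a boundary walk. We may draw a new edge out of an upper corner of weight $1$. We may draw a new edge into an upper corner of weight $-1$, or into an isolated generator. Each of these raises the weight at that vertex by $1$. The dual operations apply to lower corners.

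Suppose a face has several boundary components. By contraction and (N2), each of them weighs $-2$, except the one on the side of the pole, which therefore weighs $2$. By alternation, the latter has an upper corner of weight $1$. Each of the others has an upper corner of weight $-1$ or is an isolated generator. Joining two such corners raises the weight of the face by $2$ and its $\chi$ by $1$. So we may assume that $N$ is connected.

Suppose next that a face has a corner of weight $-1$. The face weighs $2$, so three consecutive odd corners have weights $-1,1,1$. The first and third are of the same kind, and an edge between them splits the face into two faces of weight $2$. So we may assume that no weight is negative.

Every generator now has an input. If there are no generators, $N$ is the net of an identity. Otherwise, by Lemma 2.1, some generator $g$ receives all its inputs from the pole. Neighbouring inputs of $g$ are also neighbours at the pole. If they were not, the face between them would have one corner at $g$ and two at the pole, and would weigh at least $3$. Contracting $g$ and its inputs into the pole leaves a smaller net $N'$ of the same kind, and $N$ is $\mathrm{id}\otimes g\otimes\mathrm{id}$ followed by $N'$. We conclude by induction. ∎

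**Definition 2.4 (Rewriting of nets).** A *context* for a rule $\langle l,r\rangle$ is an open net containing exactly one occurrence of a new generator $\Box$, of the same type as $l$. We write $C[l]$ for the result of substituting $|l|$ for $\Box$ in $C$. We write $N\Rightarrow N'$ if $N\cong C[l]$ and $N'\cong C[r]$ for some rule and context.

By Theorem 2.1, plain contexts are exactly the nets of diagrams $a;(\mathrm{id}\otimes\Box\otimes\mathrm{id});b$. Hence $d\Rightarrow e$ if and only if $|d|\Rightarrow|e|$.

## 3 Confluence for nets with holes

Holes will play the part of variables, and the pole that of an unknown surrounding context.

**Definition 3.1 (Instantiation).** An *instantiation* $\theta$ of an open net $N$ chooses, for each hole, an open net without holes whose pole is complementary to it. It also chooses an outer net, with a standard pole and a single hole complementary to the pole of $N$. These nets may be over any extension of $\Sigma$. Performing all the substitutions gives a plain net $\theta(N)$.

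A rewriting step does not alter the holes or the pole, so $\theta$ applies to all reducts of $N$. Substitutions at different vertices commute, so
$$N\Rightarrow N'\quad\text{implies}\quad\theta(N)\Rightarrow\theta(N').\tag{1}$$

A *branching* consists of rules $\langle l_i,r_i\rangle$ and contexts $C_i$ for $i=1,2$, together with an isomorphism $C_1[l_1]\cong C_2[l_2]$. This common net $S$ is its *source*. The branching is *joinable* if $C_1[r_1]$ and $C_2[r_2]$ have a common reduct. Substitution places $l_i$ in a closed disk $\Delta_i$ of $S$, called its *match*, outside which $S$ agrees with $C_i$. A vertex or edge of $S$ is *matched* if it meets $\Delta_1$ or $\Delta_2$.

**Definition 3.2 (Critical pair).** A *critical pair* is a branching of open nets such that

1. every generator and every edge of the source is matched, and
2. no two isolated holes share a face in both $C_1$ and $C_2$.

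A *shape* consists of the same data as an open net, or as a branching, except that the weights at the holes and the pole are left blank. A *weighting* of a shape is a way of filling them in that satisfies (N1)–(N3).

**Lemma 3.1.** *Up to isomorphism and renumbering of holes, critical pairs have finitely many shapes, and these can be computed. The weightings of each shape are the integer solutions of finitely many linear equations and parity conditions.*

*Proof.* The numbers of generators and edges of $S$ are bounded by those of $|l_1|$ and $|l_2|$ together. This bounds the number of non-isolated holes, and the numbers of edges and faces of $C_1$ and $C_2$. By condition 2, there is at most one isolated hole for each pair of faces. So the candidate shapes can be listed. The constraints on a weighting are (N1)–(N3) for $C_1$ and $C_2$, and it is decidable whether they have a solution. ∎

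**Example 3.1.** Take one colour $c$, generators $f,g,h,k\colon c\to I$ and $m,n\colon cc\to I$, and the rules
$$\langle f\otimes g,\ m\rangle\qquad\langle h\otimes k,\ n\rangle.$$
Let $S$ have four edges from the pole, ending in $f,h,g,k$ in this order. Let $x_1,\dots,x_4$ be the weights at the pole, with $x_1$ between $f$ and $h$. They are odd and sum to $6$.

Matching $f\otimes g$ creates a face containing $x_1$, $x_2$, the corner $-1$ of $h$ and a corner $1$ of $\Box$. So (N3) requires $x_1+x_2=2$. Likewise, matching $h\otimes k$ requires $x_2+x_3=2$. The remaining faces impose nothing further, and the weightings are
$$(t,\ 2-t,\ t,\ 4-t),\qquad t\text{ odd}.$$
For $t=1$ the source is the diagram $f\otimes h\otimes g\otimes k$. The two matches share nothing, yet each step destroys the other, because it separates the two remaining generators by a wire.

The next construction shows that critical pairs account for every branching that is not trivially joinable.

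**Construction 3.1 (Critical pair extraction).** Take a branching of plain nets over any extension. The unmatched vertices and edges of its source form a subgraph $G$, which contains the pole. Each $\Delta_i$ is connected and misses $G$, so it lies in a single face of each component of $G$.

Suppose first that some component $X$ has $\Delta_1$ and $\Delta_2$ in different faces. Replace each $\Delta_i$ by a vertex $\Box_i$. Every face of the result is a face of $C_1$, of $C_2$ or of $S$, so the result is a net. Substituting $r_1$ and $r_2$ in it gives a common reduct, and the branching is joinable.

Otherwise, each component $X$ has a face $U_X$ containing both matches. Let $B_X$ be the complement of $U_X$. If a component $X'$ lies in another face of $X$, then $B_{X'}\subseteq B_X$. If $X'\subseteq U_X$ and $X\subseteq U_{X'}$, then $B_X$ and $B_{X'}$ are disjoint. So the maximal sets $B_X$ are disjoint and cover $G$. They contain no matched vertex and no interior point of a matched edge.

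Contract the maximal $B_X$. The one containing the pole becomes the pole, and the others become holes. Since they miss both matches, the same contractions can be made in $C_1$ and $C_2$, and they give the same weights. We obtain a branching with contexts $C_1^\circ,C_2^\circ$ that satisfies condition 1. By Construction 2.2, there is an instantiation $\theta$ with $\theta(C_i^\circ)\cong C_i$ for both $i$.

Finally, suppose two isolated holes share a face in both contexts. Their instances under $\theta$ are diagrams $I\to I$. Delete one hole, and instantiate the other by the tensor product of the two diagrams. The deletion raises the weight of a face by $2$ and its $\chi$ by $1$, so we still have a branching of nets. Each $\theta(C_i^\circ)$ is unchanged up to isomorphism, since its closed components stay in the same faces. Repeating this gives a critical pair of which the original branching is an instance.

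For the converse, we need to fill holes of arbitrary weights with diagrams that the rules cannot touch.

**Construction 3.2 (Generic instantiation).** Let $N$ be an open net over $\Sigma$. Consider a hole, or the pole, with degree $k$ and weights $x_1,\dots,x_k$. We build a tree over $\mathcal P$ with $k$ dangling edges, called *legs*, that contracts to this vertex.

For the hole numbered $j$, start with the diagram $z^k\to I$ that merges its inputs by a comb of $\mu$'s, applies $\beta$ exactly $j$ times, and ends with $\varepsilon$. If $k=0$, use $\eta$ in place of the comb. For the pole, start with a standard pole of type $z^k\to I$. If $k=0$ we are done.

Otherwise, let $y_i$ be the total weight between legs $i$ and $i+1$, with indices modulo $k$. By (N2), $\sum y_i=\sum x_i$. Attaching a $\mathsf{cup}$ or $\mathsf{cap}$ to a leg reverses its direction. The two corners of this generator have weights $1$ and $-1$, and either may be placed on either side of the leg. So for any integer $t_i$, a chain of $|t_i|$ of them on leg $i$ adds $t_i$ to $y_i$ and subtracts $t_i$ from $y_{i-1}$.

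The equations $x_i=y_i+t_i-t_{i+1}$ have an integer solution, unique up to a common constant. Choose the constant so that the first leg has the required direction. By (N1), so do all the others. End each leg with $i_c$ or $o_c$ to give it the required colour.

These trees define an instantiation $\gamma$ over $\Sigma+\mathcal P$. It depends only on the holes and the pole of $N$.

**Lemma 3.2.** *Let $N$ and $N'$ be open nets over $\Sigma$ with the same holes and pole, including their weights.*

1. *If $\gamma(N)\cong\gamma(N')$, then $N\cong N'$.*
2. *If $\gamma(N)\Rightarrow D$, then $N\Rightarrow M$ for some $M$ with $D\cong\gamma(M)$.*

*Proof.* The trees are the components of the subgraph formed by the pole, the generators of $\mathcal P$ and the edges of colour $z$. Each tree is recognised by the pole or by its number of $\beta$'s. It has no non-trivial automorphism, since it contains the pole or a single $\varepsilon$, and half-edges are numbered. So an isomorphism $\gamma(N)\cong\gamma(N')$ respects the trees and their legs. Contracting the trees proves (1).

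For (2), let $\gamma(N)\cong C[l]$ and $D\cong C[r]$. The diagram $l$ contains no generator of $\mathcal P$ and no wire of colour $z$. So its match misses the trees, and they are subgraphs of $C$. Contracting them gives a context $C^\circ$ with $\gamma(C^\circ)\cong C$ and $C^\circ[l]\cong N$. Take $M=C^\circ[r]$. ∎

**Theorem 3.1 (Local confluence).** *For any rewriting system $\mathcal R$ over $\Sigma$, the following are equivalent.*

1. *$\mathcal R$ is stably locally confluent.*
2. *$\mathcal R$ is locally confluent over $\Sigma+\mathcal P$.*
3. *Every critical pair of $\mathcal R$ is joinable.*

*Proof.* Clearly 1 implies 2. Assume 2, and take a critical pair. Its generic instance is a branching of plain nets over $\Sigma+\mathcal P$, so it is joinable. By Lemma 3.2(2), the two joining derivations come from derivations of open nets. By Lemma 3.2(1), these end in isomorphic nets. This proves 3.

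Assume 3, and take a branching of diagrams over any extension. By Construction 3.1, it is joinable or is an instance of a critical pair. In the second case it is joinable by implication (1). ∎

## 4 Confluence for terminating systems

### 4.1 Symbolic rewriting

Theorem 3.1 leaves infinitely many critical pairs to check. We now check all those of one shape together.

Fix a shape of critical pair, and let $A\subseteq\mathbb Z^m$ be its set of weightings. All reducts have the same holes and pole, so one vector $x\in A$ supplies the missing weights for all of them. Write $M(x)$ for a shape $M$ with these weights.

A *formal step* from a shape $M$ consists of a rule $\langle l,r\rangle$ and a shape of context $C$ with $C[l]\cong M$. Its result is $C[r]$. Such a $C$ has at most one more vertex than $M$, and its number of edges exceeds that of $M$ by at most the degree of $\Box$. So the formal steps from $M$ can be listed.

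A formal step is *valid at $x$* if $C(x)$ satisfies (N3). This is a system of linear equations in $x$. The rewriting steps from $M(x)$ are exactly the formal steps valid at $x$.

**Lemma 4.1.** *Suppose $\mathcal R$ terminates over $\Sigma+\mathcal P$, and let $M$ be either result of the critical pair shape. Then only finitely many sequences of formal steps from $M$ are valid at some $x\in A$, and they can be computed.*

*Proof.* These sequences form a finitely branching tree. Its levels can be computed, since solvability of linear equations with parity conditions is decidable. By König's lemma, it suffices to exclude an infinite branch.

Along such a branch, the first $j$ steps are valid on a non-empty set $A\cap L_j$, where $L_1\supseteq L_2\supseteq\cdots$ are affine subspaces of $\mathbb Q^m$. By dimension, this sequence is eventually constant. So a single $x\in A$ makes every step valid, and $M(x)$ has an infinite derivation. By implication (1), so does its generic instance over $\Sigma+\mathcal P$. This contradicts termination. ∎

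**Theorem 4.1 (Decidability).** *Given a finite system that terminates over $\Sigma+\mathcal P$, it is decidable whether the conditions of Theorem 3.1 hold. In particular, stable confluence is decidable for finite, stably terminating systems.*

*Proof.* List the shapes of critical pairs by Lemma 3.1. For each shape, compute the formal derivations from its two results by Lemma 4.1. Each derivation $\pi$ comes with the set $A_\pi\subseteq A$ on which it is valid.

An isomorphism of shapes preserves the numbering of holes and half-edges, so it is an isomorphism of nets for every $x$. Hence all critical pairs of this shape are joinable exactly when
$$A\ \subseteq\ \bigcup_{\pi_1,\pi_2}\ (A_{\pi_1}\cap A_{\pi_2}),$$
where $\pi_1$ and $\pi_2$ range over formal derivations from the two results that end in isomorphic shapes. The union is finite, so this is a sentence of Presburger arithmetic and can be decided. The last claim follows by Newman's lemma. ∎

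**Remark 4.1.** The same proofs apply to 3-polygraphs with several 0-cells. Label each face of a net by a 0-cell, and include in $\mathcal P$ one copy of $z$ and of each generator for every labelling of the adjacent faces. Theorem 2.1 is unaffected, because interchange preserves such labellings. Substitution and contraction only ever identify faces with equal labels.

### 4.2 Connected left-hand sides

A diagram is *connected* if its net, with the pole removed, is connected and contains a generator. For such left-hand sides the unknowns disappear.

**Proposition 4.1.** *Suppose all left-hand sides are connected.*

1. *A branching whose matches share no generator is joinable.*
2. *A shape of critical pair whose matches share a generator has at most one weighting.*

*Proof.* For (1), the context $C_i$ is the contraction of $S$ along the generators and internal edges of $l_i$, keeping the face that contains the pole. The collapsed part contains no vertices other than those of $l_i$. So the two collapsed parts are disjoint, and contracting both gives a net with two vertices $\Box$. Substituting $r_1$ and $r_2$ gives a common reduct.

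For (2), the difference of two weightings sums to zero at each hole, at the pole, and in each face of $S$. Consider the bipartite graph with the holes and the pole on one side, the faces on the other, and one arc for each corner between them. If the difference is non-zero, its support contains a cycle of this graph.

That cycle gives a simple closed curve which meets $S$ only at holes or the pole, and passes each of them through two distinct corners. So $S$ has edges on both sides of the curve. But every edge is matched, and the matches are connected and share a generator. Hence the generators and open edges of $S$ form a connected set that misses the curve, a contradiction. ∎

**Corollary 4.1.** *A finite system with connected left-hand sides has finitely many critical pairs whose matches share a generator, and these can be computed. If the system is stably terminating, it is stably confluent exactly when they are joinable.*

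## 5 Confluence over a fixed signature

In the symmetric case, a suitable connectedness condition on left-hand sides makes confluence decidable with no change of signature [3]. In the plane it does not.

**Theorem 5.1.** *It is undecidable whether a finite, stably terminating system with connected left-hand sides is confluent over its own signature.*

*Proof.* Let $\Gamma$ be a finite alphabet with a partial binary operation $*$. Take a deterministic finite automaton over $\Gamma$ with initial state $e_0$ and transition function $\delta$. Call a word *good* if the automaton accepts it and the map
$$a_1a_2\cdots a_n\ \mapsto\ (a_1*a_2)\cdots(a_{n-1}*a_n)$$
can be iterated until the word is empty.

It is undecidable whether a good word exists. This is a form of the emptiness problem for trellis automata [5, 6]. Directly, let the automaton accept the blank tapes with one head in its initial state and a marker at each end. Let $*$ simulate a Turing machine while the markers advance inwards, and leave $*$ undefined when a marker meets a head that has not halted. A good word then exists exactly when the machine halts.

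Take colours $A,B$ and generators $p\colon A\to AB$, $s\colon A\to A$ and $q\colon AB\to A$. Add the following generators $B\to B$, called *letters*: each $a\in\Gamma$, a copy $\bar a$ of it, each state $e$, and two symbols $G$ and $Z$. We write composites of letters as words, and $wq$ for $(\mathrm{id}_A\otimes w);q$. With $a,b\in\Gamma$, the rules are:

- **(R1)** $ea\Rightarrow a\,\delta(e,a)$ and $Ga\Rightarrow G\bar a$. Also $\bar a\,b\Rightarrow(a*b)\,\bar b$ if $a*b$ is defined, and $\bar a\,b\Rightarrow Z$ otherwise.
- **(R2)** $xq\Rightarrow q$ if $x$ is $G$, a barred letter or an accepting state, and $eq\Rightarrow Zq$ for every other state $e$.
- **(R3)** $xZ\Rightarrow Z$ and $Zx\Rightarrow Z$ for every letter $x$.
- **(R4)** $p;(s\otimes\mathrm{id})\Rightarrow p;(\mathrm{id}\otimes Ge_0)$ and $(s\otimes\mathrm{id});q\Rightarrow Zq$.

All left-hand sides are connected. The system terminates over every extension, because each step lexicographically decreases the following five quantities:

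1. the number of occurrences of $s$;
2. the number of letters in $\Gamma$;
3. the number of letters outside $\Gamma\cup\{Z\}$;
4. the number of occurrences of $Z$;
5. the number of pairs in which a letter outside $\Gamma$ precedes a letter in $\Gamma$ along a path of letters.

For $w\in\Gamma^*$, the diagram $Ge_0wq$ reduces to $q$ if $w$ is good, and to $Zq$ otherwise. So if $w$ is good, then $p;(s\otimes w);q$ has the two normal forms $p;q$ and $p;Zq$.

Now suppose there is no good word. By Proposition 4.1(1), we need only join distinct matches that share a generator. The rules of (R1) and (R2) do not overlap each other. An overlap involving (R3) is joined by erasing its letters down to $Z$. An overlap of (R2) with the second rule of (R4) is joined at $Zq$.

It remains to consider the two rules of (R4) sharing an $s$. No weight is negative, since all generators have inputs and outputs. The face to the right of $s$ already has corners of weight $1$ at $p$ and $q$. So the rest of its boundary is a directed path from $p$ to $q$, which enters each vertex by its leftmost input. The path starts with colour $B$, so it consists of letters and spells a word $w$.

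The branching is therefore $p;(s\otimes w);q$ in a context, with results $p;Ge_0wq$ and $p;wZq$. The second reduces to $p;Zq$. In the first, $wq$ reduces to $Zq$ or to $w'q$ with $w'\in\Gamma^*$, because in a word without $Z$ the last letter outside $\Gamma$ always starts a redex. Since $w'$ is not good, the first result also reduces to $p;Zq$. So the system is confluent exactly when there is no good word. ∎

## 6 Case studies

### 6.1 Connected rules: the Yang–Baxter system

Lafont's presentation of permutations [12] has one generator $\tau\colon cc\to cc$. Write $\tau_1=\tau\otimes\mathrm{id}$ and $\tau_2=\mathrm{id}\otimes\tau$. Its rules are
$$\tau;\tau\Rightarrow\mathrm{id}\qquad\text{and}\qquad\tau_1;\tau_2;\tau_1\Rightarrow\tau_2;\tau_1;\tau_2.$$
In $\tau_1;\tau_2;\tau_1;\phi;\tau_2;\tau_1$, where $\phi$ is any diagram on the third wire, two matches of the second rule share the middle $\tau_1$. This is Lafont's infinite family. Construction 3.1 absorbs $\phi$ into holes or into the pole, and by Corollary 4.1 finitely many critical pairs remain.

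In one of them, $\phi$ is a single hole of degree two with weights $0,0$. Its results are
$$\tau_2;\tau_1;\tau_2;\phi;\tau_2;\tau_1\qquad\text{and}\qquad\tau_1;\tau_2;\phi;\tau_2;\tau_1;\tau_2,$$
which are distinct normal forms. So the system is not stably confluent, although Lafont proved it confluent over its own signature. That proof has to use what $\phi$ is made of, and by Theorem 5.1 such arguments cannot be automated in general.

### 6.2 Disconnected rules: an infinite family

We return to Example 3.1. Let $\mathcal B_t$ be the generic instance of the critical pair with parameter $t$. Its two results are distinct normal forms. We show that these branchings cannot be reduced to finitely many, even with arbitrary variables for diagrams and for words of colours.

**Proposition 6.1.** *For the system of Example 3.1, no finite set of branchings of diagrams, over any extensions, yields every $\mathcal B_t$ by applying strict monoidal functors that fix $\Sigma$ and placing the result in a context.*

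*Proof.* Suppose a branching $\mathcal B$ yields some $\mathcal B_t$. Then $\mathcal B$ is not joinable. Its matched generators $f$ and $h$ therefore lie on a common face, since otherwise the two steps affect different faces and commute. They also lie in the same component of the net, since this is so in $\mathcal B_t$, and neither functors nor contexts join components.

Give $f$ and $h$ an auxiliary output each, and join these across the face by a chain of auxiliary cups and caps. The chain splits the face in two. Condition (N3) holds for exactly one value of the total weight along the side of the chain that faces the boundary walk from $f$ to $h$. Functors and contexts carry the resulting diagram to a diagram with the same chain. In $\mathcal B_t$ the value is $2-t$. So $\mathcal B$ yields at most one $\mathcal B_t$. ∎

Joinability can depend on the parameter. Add a generator $y\colon c^4\to I$ and the rules
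$$\big\langle\,((\mathrm{id}\otimes h\otimes\mathrm{id});m)\otimes k,\ y\,\big\rangle\qquad\big\langle\,f\otimes((\mathrm{id}\otimes g\otimes\mathrm{id});n),\ y\,\big\rangle.$$
Each result of the critical pair now has one formal step, leading to $y$. It is valid exactly when the pole has weights $(1,1,1,3)$, that is, when $t=1$. Checking only the evident overlap $f\otimes h\otimes g\otimes k$ would pass this family. The procedure of Theorem 4.1 finds that every other member fails.

## 7 Conclusions

The Knuth–Bendix theorem holds for arbitrary finite 3-polygraphs, once termination and confluence are required over extensions of the signature (Theorem 4.1). A positive answer also establishes ordinary confluence. Two limitations are inherent: one cannot restrict attention to the given signature (Theorem 5.1), and one cannot always reduce the branchings to instances of finitely many (Proposition 6.1).

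The proof rests on a combinatorial description of diagrams in which the applicability of a rule is a linear condition. We know of no such description for braided diagrams, or for the cells rewritten by $n$-polygraphs with $n\ge4$. We leave the decidability of stable confluence in those settings open.

## References

1. S. Barbier and L. Schelstraete. Monoidal Gröbner systems and categories of affine Brauer type. arXiv:2609.25159, 2026.
2. P. Bertolazzi, G. Di Battista, G. Liotta and C. Mannino. Upward drawings of triconnected digraphs. *Algorithmica* 12, 1994.
3. F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński and F. Zanasi. String diagram rewrite theory III: Confluence with and without Frobenius. *Math. Structures Comput. Sci.* 32, 2022. arXiv:2109.06049.
4. A. Burroni. Higher-dimensional word problems with applications to equational logic. *Theoret. Comput. Sci.* 115, 1993.
5. K. Culik II, J. Gruska and A. Salomaa. Systolic trellis automata I. *Int. J. Comput. Math.* 15, 1984.
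6. K. Culik II, J. Gruska and A. Salomaa. Systolic trellis automata II. *Int. J. Comput. Math.* 16, 1984.
7. A. Delpeuch and J. Vicary. Normalization for planar string diagrams and a quadratic equivalence algorithm. *Log. Methods Comput. Sci.* 18(1), 2022.
8. S. Forest and S. Mimram. Rewriting in Gray categories with applications to coherence. *Math. Structures Comput. Sci.* 32, 2022.
9. Y. Guiraud and P. Malbos. Higher-dimensional categories with finite derivation type. *Theory Appl. Categ.* 22, 2009.
10. A. Joyal and R. Street. The geometry of tensor calculus I. *Adv. Math.* 88, 1991.
11. D. E. Knuth and P. B. Bendix. Simple word problems in universal algebras. In *Computational Problems in Abstract Algebra*, Pergamon, 1970.
12. Y. Lafont. Towards an algebraic theory of Boolean circuits. *J. Pure Appl. Algebra* 184, 2003.
13. M. Lohrey. On the confluence of trace rewriting systems. In *FSTTCS*, 1998.
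14. A. Matsui et al. A critical pair enumeration algorithm for string diagram rewriting. arXiv:2603.09433, 2026.
15. S. Mimram. Computing critical pairs in 2-dimensional rewriting systems. In *RTA*, 2010.
16. S. Mimram. Towards 3-dimensional rewriting theory. *Log. Methods Comput. Sci.* 10(2), 2014.
17. P. Narendran and F. Otto. Preperfectness is undecidable for Thue systems containing only length-reducing rules and a single commutation rule. *Inform. Process. Lett.* 29, 1988.
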